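\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cX{\mathcal X}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\osc}{osc}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[The maximal domain of holomorphic eigenfunctions]{The maximal domain of the holomorphic eigenfunctions of the dispersionless Kadomtsev--Petviashvili vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grinevich and Santini showed that the vector field $\partial_y+\lambda\partial_x-u_x\partial_\lambda$ has normalized eigenfunctions holomorphic for $|\Im\lambda|>C_0$, with $C_0$ of order $\|u\|_{H^4}^{1/2}$. For potentials of any size we continue these eigenfunctions to a canonical domain. For generic Schwartz or smooth compactly supported potentials, we prove that its boundary is a natural boundary. This gives an exact formula for the best $C_0$, and its asymptotics at small and at large amplitude. We also prove the bound $C_0\le\iint|p|\,|\hat u(p,y)|\,dp\,dy$, in which the constant $1$ is optimal.
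\end{abstract}

\maketitle

\section{Introduction}

The dispersionless Kadomtsev--Petviashvili (dKP) equation
$$
(u_t+uu_x)_x+u_{yy}=0
$$
has a Lax pair made of vector fields. The spectral transform that Manakov and Santini built on this pair \cite{MS1} starts from two solutions of
\beq\label{eq:L}
\hat L_1\Psi\equiv\Psi_y+\lambda\Psi_x-u_x(x,y)\Psi_\lambda=0,\qquad z=(x,y)\in\RR^2,
\eeq
which are holomorphic in $\lambda$ and satisfy
\beq\label{eq:norm}
\Psi_1-\lambda\to0,\qquad \Psi_2-(x-\lambda y)\to0\qquad\mbox{as }|z|\to\infty .
\eeq
The formal theory uses them for all non-real $\lambda$. As $u$ is real, it is enough to work in the upper half-plane $\HH$. Time plays no role below, and $t$ will denote the amplitude of the potential.

We call $\Psi_j$ a {\bf normalized eigenfunction} in $\Im\lambda>c$ if it is a $C^1$ solution of (\ref{eq:L}) there, holomorphic in $\lambda$, and (\ref{eq:norm}) holds locally uniformly in $\lambda$. Let $C_0(u)$ be the infimum of the $c\ge0$ for which such a $\Psi_1$ exists.

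Grinevich and Santini \cite{GS} assumed that $u\in H^4$ and that $u$, $(x+iy)^3u$ lie in $W^{2,r}$ for all $r$ near $2$. They constructed both eigenfunctions for
\beq\label{eq:GS}
\Im\lambda\ge(1+C)\sqrt{2\alpha_4\|u\|_{H^4}/C},\qquad 0<C<1/2,
\eeq
where $\alpha_4$ is the algebra constant of $H^4$. For the Pavlov equation, whose vector field has no $\partial_\lambda$ term, the eigenfunction exists in all of $\HH$ \cite{GSW,Wu}. For dKP, both \cite{GSW} and the review \cite{MS2} name the remaining strip around the real axis as a main obstacle to a rigorous theory.

In this paper we find out how far the eigenfunctions extend. We define a number $B(u)$, positive for $u\not\equiv0$, and prove that $C_0(u)\le B(u)$ always and $C_0(u)=B(u)$ generically. Thus for generic potentials, however small, the strip cannot be removed. Its width for the potential $tu$ is asymptotic to an explicit multiple of $t$ as $t\to0$, where (\ref{eq:GS}) gives $\sqrt t$. As $t\to\infty$ it is asymptotic to $\sqrt{2t(\sup u-\inf u)}$. We do not describe the exceptional potentials for which $C_0(u)<B(u)$ might hold.

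\section{The complex Hopf equation and the main results}

As in \cite{GS}, and earlier in \cite{KM} for the Benney system, we look for the level sets $\Psi_1=k$ as graphs $\lambda=\Lambda(z,k)$. This leads to the forced Hopf equation
\beq\label{eq:hopf}
\Lambda_y+\Lambda\Lambda_x=-u_x,\qquad \Lambda=k+\phi .
\eeq
For $k\in\HH$, we call a solution {\bf admissible} if $\phi\in H^2(\RR^2)$ and $\Im\Lambda>0$ everywhere. No smallness is required. We shall see that there is at most one admissible solution. Let $\Omega_u$ be the set of $k$ for which it exists, and put
\beq\label{eq:B}
\cD_u(z)=\{\Lambda(z,k):k\in\Omega_u\},\qquad
B(u)=\sup_{k\in\Omega_u}\osc\,\Im\Lambda(\cdot,k),
\eeq
where $\osc f=\sup f-\inf f$.

\begin{theorem}\label{th:1}
Let $u\in H^3(\RR^2)$ be real. In the statements on $\Psi_2$, assume also that $yu_x\in L^{2-\epsilon}\cap L^{2+\epsilon}$ for some $\epsilon\in(0,1)$.
\begin{enumerate}
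\item The set $\Omega_u$ is open, and $\Lambda(z,\cdot)$ maps it conformally onto $\cD_u(z)$. The inverse map $\Psi_1(z,\cdot)$ solves (\ref{eq:L}) on the open set $\{\lambda\in\cD_u(z)\}$. On the same set there is a second solution $\Psi_2$, holomorphic in $\lambda$, with $\partial_x\Psi_2\,\partial_\lambda\Psi_1-\partial_\lambda\Psi_2\,\partial_x\Psi_1=1$.
\item The number $B(u)$ is finite, and positive unless $u\equiv0$. It is the least $c\ge0$ such that $\{\Im\lambda>c\}\subset\cD_u(z)$ for all $z$.
\item $\Psi_1,\Psi_2$ are normalized eigenfunctions in $\Im\lambda>B(u)$, so that $C_0(u)\le B(u)$. Normalized eigenfunctions in any half-plane coincide with them for large $\Im\lambda$.
\end{enumerate}
\end{theorem}

Let $\cE$ be either the real Schwartz space, or the Fr\'echet space of real smooth functions supported in a fixed closed disc $K$. We call $u\in\cE$ {\bf typical} if $\partial\cD_u(z)$ is a natural boundary of $\Psi_1(z,\cdot)$ for every $z\in\mathbb Q^2$. This means that the radius of convergence of $\Psi_1(z,\cdot)$ at each point of $\cD_u(z)$ equals the distance from that point to $\partial\cD_u(z)$.

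\begin{theorem}\label{th:2}
Every typical potential satisfies $C_0(u)=B(u)$. There is a residual set of $u\in\cE$ such that $u$ is typical and, moreover, $tu$ is typical for all real $t$ outside a set of logarithmic capacity zero.
\end{theorem}

To estimate $B(u)$, write $u(x,y)=\int\hat u(p,y)e^{ipx}dp$ and put
$$
N(u)=\iint|p|\,|\hat u(p,y)|\,dp\,dy .
$$
For a Schwartz function $u$ and $a\in\RR$, put also
$$
V_a(X)=\int u(X+ay,y)\,dy,\qquad \gamma_a=\tfrac12|\partial_X|V_a,\qquad
\Gamma(u)=\sup_{a\in\RR}\osc\gamma_a ,
$$
where $|\partial_X|$ is the Fourier multiplier $|p|$. The functions $V_a$ form the Radon transform of $u$, so $\Gamma(u)>0$ unless $u\equiv0$.

\begin{theorem}\label{th:3}
\begin{enumerate}
\item For every real $u\in H^3$ we have $C_0(u)\le B(u)\le N(u)$.
\item For every real Schwartz function $u$,
$$
\lim_{t\to+0}\frac{B(tu)}{t}=\Gamma(u),\qquad
\lim_{t\to+\infty}\frac{B(tu)}{\sqrt t}=\sqrt{2\osc u}.
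$$
\item The supremum of $C_0(u)/N(u)$ over nonzero real $u\in C_c^\infty(\RR^2)$ equals $1$.
\end{enumerate}
\end{theorem}

The assumptions of \cite{GS} imply those of Theorem~\ref{th:1}, and also $N(u)<\infty$. The solutions of (\ref{eq:hopf}) found there are admissible, so $B(u)$ never exceeds the bound (\ref{eq:GS}). As an example, for $u=te^{-x^2-y^2}$ Theorem~\ref{th:3} gives both eigenfunctions in $|\Im\lambda|>2|t|$.

\section{A sketch of the proofs}

\begin{enumerate}
\item As in \cite{GS}, we treat the linearized Hopf equation as a Beltrami equation. It is uniquely solvable whenever $\Im\Lambda>0$, and this forces different admissible graphs to be disjoint.
\item Using the graphs with large $|k|$ as barriers, we show that admissible solutions can be continued in $k$ until $\inf\Im\Lambda$ reaches zero. This gives Theorem~\ref{th:1}.
\item If $\Psi_1$ extends beyond $\cD_u(z)$ for a non-meagre set of potentials, then so does its second variation in $u$. We test this variation on fast waves of real velocity $a$. In the limit they act as a potential proportional to $(\Lambda-a)^{-2}$, the complex form of the classical effective potential of a rapidly oscillating field \cite[\S30]{LL}. Hence $\Lambda$ avoids all real values in a larger disc, which contradicts step 2. The use of Baire's theorem for non-existence results goes back to Lewy \cite{Lewy}.
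\item The bound $B\le N$ comes from a Fourier $L^1$ estimate in the style of Lei and Lin \cite{LeiLin}. We run it in opposite directions of $y$ for positive and negative frequencies. For small amplitude the potential acts as an instantaneous kick, and for large amplitude it acts adiabatically.
\end{enumerate}

\section{Notation and some known results}

Function spaces are complex unless stated otherwise. The space $H^2=H^2(\RR^2)$ is a Banach algebra, continuously embedded in a space of bounded H\"older functions vanishing at infinity. We also use $H^{1/2}\subset L^4$, $H^1\subset L^r$ for $2\le r<\infty$, and the Gagliardo--Nirenberg inequalities.

Let $m_k=\partial_x(\partial_y+k\partial_x)^{-1}$ be the multiplier with symbol $p/(q+kp)$, where $(p,q)$ is dual to $(x,y)$. Its norm on $H^s$ is at most $1/\Im k$. It is bounded on $L^r$ for $1<r<\infty$ by the Calder\'on--Zygmund theorem. By interpolation, its $L^r$ norm is at most $1/\Im k+o(1)$ as $r\to2$.

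We need three classical results.

\smallskip\noindent{\bf (F1)} \cite[Ch.~II]{Vekua}, \cite[Chs.~5, 15]{AIM}. Let $A$ be H\"older continuous on $\RR^2$, with values in a compact subset of $\HH$, and let $M=\partial_y+A\partial_x$. Then there is a $C^1$ diffeomorphism $w_0:\RR^2\to\CC$ with $Mw_0=0$. Every $W^{1,2}_{loc}$ solution of $Mf=0$ in an open set is a holomorphic function of $w_0$. (In the coordinate $\zeta=x-iy$ we have $M=(A+i)\partial_{\bar\zeta}+(A-i)\partial_\zeta$, so $Mf=0$ is a Beltrami equation.)

\smallskip\noindent{\bf (F2)} If $\Theta$ maps $\{\Im\lambda>c\}$ holomorphically into $\HH$ and $\Theta(is)/(is)\to1$ as $s\to+\infty$, then $\Im\Theta(\lambda)\ge\Im\lambda-c$. This follows from the Herglotz representation.

\smallskip\noindent{\bf (F3)} (Brelot--Cartan, \cite[\S3.4]{Ransford}). The upper limit of a sequence of subharmonic functions, locally uniformly bounded above, equals its upper semicontinuous regularization outside a set of capacity zero.

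\section{The linearized Hopf equation}

Let $\cX=L^2(\RR_y;H^2(\RR_x))$.

\begin{lemma}\label{lem:R}
Let $A$ be a measurable function with values in a compact set $S\subset\HH$. For each $v\in L^2$ the equation
\beq\label{eq:lin}
\eta_y+(A\eta)_x=-v_x
\eeq
has a unique solution $\eta=R_Av\in L^2$. The operator $R_A$ is bounded
\begin{enumerate}
\item in $L^2$, and in the $L^r$ norm for some $r=r(S)\in(2,4)$;
\item in $H^s$, if $s\ge2$ is an integer and $A-k\in H^s$ for a constant $k$;
\item in $\cX$, if $A_x,A_{xx}\in L^\infty$.
\end{enumerate}
The bounds depend only on $S$ and on the indicated norms of $A$. The bound (2) is uniform in $h>0$ if $\partial_y$ is replaced by $h\partial_y$.
\end{lemma}

\begin{proof}
For large $T$ we have $|A-iT|\le\vartheta T$ with $\vartheta<1$, and (\ref{eq:lin}) is equivalent to
$$
\eta=-m_{iT}\big((A-iT)\eta+v\big).
$$
This is a contraction in $L^2$, and in $L^r$ for $r$ near $2$. In case (2), the Leibniz rule and the Sobolev embeddings give
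$$
\|\nabla^s((A-iT)\eta)\|_{L^2}\le\vartheta T\|\nabla^s\eta\|_{L^2}+C\|\eta\|_{H^{s-1/2}} .
$$
The last term is at most $\epsilon\|\nabla^s\eta\|_{L^2}+C_\epsilon\|\eta\|_{L^2}$. So we have a contraction in the norm $\|\nabla^s\eta\|_{L^2}+C'\|\eta\|_{L^2}$ for large $C'$. Case (3) is the same, with $\partial_x^2$ in place of $\nabla^s$. In (2) we used only that the symbol of $m_{iT}$ is bounded by $1/T$, and this is also true of $p/(hq+iTp)$.
\end{proof}

Now let $A=k+\psi$, with $k\in\HH$, $\psi\in H^2$ and $\Im A>0$. Then the values of $A$ lie in a compact subset of $\HH$. The function $\Xi=1+R_A\psi$ satisfies $\Xi_y+(A\Xi)_x=0$, so we can define $w$ by
\beq\label{eq:w}
dw=\Xi\,(dx-A\,dy),\qquad w(0)=0 .
\eeq

\begin{lemma}\label{lem:w}
The function $\Xi$ has no zeros, and $w:\RR^2\to\CC$ is a bi-Lipschitz $C^1$ diffeomorphism with $Mw=0$. For $f\in L^{2-\epsilon}\cap L^{2+\epsilon}$, the function
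\beq\label{eq:G}
(Gf)(z_0)=\frac1{2\pi i}\iint\frac{f(z)\,\Xi(z)}{w(z_0)-w(z)}\,dx\,dy
\eeq
belongs to $W^{1,2}_{loc}$, solves $MGf=f$, and tends to zero at infinity. If $v\in C_c^\infty$ vanishes near $z_0$, then
\beq\label{eq:kernel}
(R_Av)(z_0)=\frac{\Xi(z_0)}{2\pi i}\iint\frac{v(z)\,\Xi(z)}{(w(z)-w(z_0))^2}\,dx\,dy .
\eeq
\end{lemma}

\begin{proof}
By (\ref{eq:w}), $Mw=0$ and $w=x-ky+o(|z|)$. By (F1), $w$ is an entire function of $w_0$. This function is proper, hence a polynomial. Its degree is one, as the winding number of $w$ on large circles shows. So $w$ is a diffeomorphism. Its Jacobian has modulus $|\Xi|^2\Im A$, so $\Xi\ne0$. Since $\Xi\to1$ at infinity, $dw$ and its inverse are bounded.

In the coordinate $w$ we have $M=2i(\Im A)\overline\Xi\,\partial_{\bar w}$, so (\ref{eq:G}) is the usual Cauchy transform and has the stated properties. Finally, $-\partial_xGv$ lies in $L^2$ and solves (\ref{eq:lin}). Hence it equals $R_Av$, which gives (\ref{eq:kernel}).
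\end{proof}

\section{Solving the Hopf equation without smallness}

In this section $u\in H^2$ may be complex. The symbols $R,M,\Xi,w,G$ refer to $A=\Lambda(\cdot,k)$, and $D$ is the derivative with respect to $u$.

\begin{lemma}\label{lem:graphs}
An admissible solution is unique, and $\Lambda(z,k)\ne\Lambda(z,k')$ for $k\ne k'$ and all $z$. The set $\{(k,u):k\in\Omega_u\}$ is open in $\CC\times H^2$. On this set $\phi\in H^2$ is holomorphic in $(k,u)$, and
\beq\label{eq:der}
\partial_k\Lambda=\Xi,\qquad D\Lambda[v]=Rv,\qquad D^2\Lambda[v,v']=R(Rv\cdot Rv').
\eeq
If $u\in H^s$ for an integer $s\ge2$, then $\phi\in H^s$, with bounds locally uniform in $k$.
\end{lemma}

\begin{proof}
Let $\Lambda,\Lambda'$ be admissible solutions with limits $k,k'$. Their difference solves (\ref{eq:lin}) with $v=0$ and $A=(\Lambda+\Lambda')/2$. Let $\Xi_A$ be the function $\Xi$ for this $A$. Then $\Lambda-\Lambda'-(k-k')\Xi_A$ is an $L^2$ solution of the same equation, so
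$$
\Lambda-\Lambda'=(k-k')\,\Xi_A .
$$
Since $\Xi_A$ has no zeros, the first two claims follow.

For any $T>0$, equation (\ref{eq:hopf}) is equivalent to the polynomial equation
$$
\phi+m_{iT}\big((k-iT)\phi+\phi^2/2+u\big)=0
$$
in $H^2$. For large $T$ its derivative in $\phi$ is invertible, by the proof of Lemma~\ref{lem:R}. The implicit function theorem gives openness and holomorphy, and differentiating (\ref{eq:hopf}) gives (\ref{eq:der}). The last claim follows by induction from $\nabla\phi=R\nabla u$ and Lemma~\ref{lem:R}(2).
\end{proof}

\begin{lemma}\label{lem:large}
Let $\delta>0$, and let $u$ range over a compact subset of $H^2$.
\begin{enumerate}
\item If $\Im k\ge\delta$ and $|k|$ is large, then $k\in\Omega_u$. Moreover $\|\phi\|_{H^2}\to0$ uniformly as $|k|\to\infty$.
\item There is $\varrho$ such that, for every $z$, each $\lambda$ with $\Im\lambda\ge\delta$ and $|\lambda|\ge\varrho$ equals $\Lambda(z,k)$ for some $k$ with $\sup|\phi(\cdot,k)|\le1$.
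\end{enumerate}
Both claims are uniform in $h\in(0,1]$ if $\Lambda_y$ is replaced by $h\Lambda_y$ in (\ref{eq:hopf}).
\end{lemma}

\begin{proof}
Write the equation as $\phi=-m_k(u+\phi^2/2)$. The symbol $p/(hq+kp)$ is bounded by $1/\delta$. It tends to zero almost everywhere as $|k|\to\infty$, uniformly in $h$. Hence $\|m_ku\|_{H^2}\to0$, and the right-hand side is a contraction of the ball of radius $2\|m_ku\|_{H^2}$. For (2), use (1) with $\delta/2$ and Rouch\'e's theorem on the circle $|k-\lambda|=\delta/2$.
\end{proof}

It is convenient to set $\Lambda(\infty,k)=k$ and $\cD_u(\infty)=\Omega_u$.

\begin{lemma}\label{lem:cont}
Let $u_n\to u$ in $H^2$, and let $\Lambda_n=k_n+\phi_n$ be admissible solutions for $u_n$ with $\Im\Lambda_n\ge\delta>0$ everywhere. If $\Lambda_n(z)\to\lambda\in\CC$ for some $z\in\RR^2\cup\{\infty\}$, then $\lambda\in\cD_u(z)$.
\end{lemma}

\begin{proof}
If $|\Lambda_n|\ge\varrho$ at some point, then by disjointness $\Lambda_n$ is one of the solutions in Lemma~\ref{lem:large}(2), and $|\phi_n|\le1$. Otherwise $|\Lambda_n|<\varrho$ everywhere. Since $\Lambda_n(z)$ is bounded, all $\Lambda_n$ take values in one compact convex subset of $\HH$.

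Drop the index $n$. For first derivatives $\partial,\partial'$ in $x$ or $y$, equation (\ref{eq:hopf}) gives
$$
\phi=R_{k+\phi/2}\,u,\qquad \partial\phi=R\,\partial u,\qquad
\partial\partial'\phi=R(\partial\partial'u+\partial\phi\,\partial'\phi).
$$
By Lemma~\ref{lem:R}(1), $\|\phi\|_{H^1}$ and $\|\nabla\phi\|_{L^r}$ are bounded for some $r\in(2,4)$, and
$$
\|\nabla^2\phi\|_{L^2}\le C+C\|\nabla\phi\|_{L^4}^2
\le C+C\|\nabla\phi\|_{L^r}^{r/2}\|\nabla^2\phi\|_{L^2}^{2-r/2}.
$$
As $2-r/2<1$, the sequence $\phi_n$ is bounded in $H^2$. Along a subsequence $k_n$ converges, and $\phi_n$ converges weakly in $H^2$ and locally uniformly. The limit is an admissible solution for $u$ that takes the value $\lambda$ at $z$.
\end{proof}

\section{From the level sets to the eigenfunctions}

We now prove Theorem~\ref{th:1}.

\smallskip\noindent{\bf The eigenfunctions.} By Lemma~\ref{lem:graphs}, $\Lambda$ is of class $C^1$ in $(z,k)$, and univalent in $k$. So its inverse $\Psi_1$ is of class $C^1$ on an open set. Applying $M$ to the identity $\Psi_1(z,\Lambda(z,k))=k$ and using $M\Lambda=-u_x$, we get (\ref{eq:L}).

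Since $M(x-\Lambda y)=yu_x$, the function
$$
W(z,k)=x-\Lambda y-G(yu_x)
$$
satisfies $MW=0$. The functions $\Xi$ and $w$ are holomorphic in $k$, and the bi-Lipschitz constants of $w$ are locally uniform in $k$. Hence $G(yu_x)$ is holomorphic in $k$ and tends to zero as $|z|\to\infty$, locally uniformly in $k$. The difference $W-w$ is an entire function of $w$ of size $o(|w|)$, so it depends only on $k$. Thus $W$ is of class $C^1$ and $W_x=\partial_k\Lambda$. Put
$$
\Psi_2(z,\lambda)=W(z,\Psi_1(z,\lambda)).
$$
Then $\hat L_1\Psi_2=MW+W_k\hat L_1\Psi_1=0$, and the bracket in (1) equals $W_x\,\partial_\lambda\Psi_1=1$.

\smallskip\noindent{\bf The width of the strip.} We claim that, for $c\ge0$,
\beq\label{eq:dense}
\{\Im\lambda>c\}\subset\cD_u(z)\ \mbox{ for a dense set of }z\quad\Longrightarrow\quad B(u)\le c .
\eeq
For such a $z$ and any $z'$, the map $\Theta(\lambda)=\Lambda(z',\Psi_1(z,\lambda))$ satisfies the assumptions of (F2), by Lemma~\ref{lem:large}. Hence
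$$
\Im\Lambda(z,k)-\Im\Lambda(z',k)\le c
$$
whenever $k\in\Omega_u$ and $\Im\Lambda(z,k)>c$. If $\Im\Lambda(z,k)\le c$, this inequality is trivial. By continuity in $z$ we get (\ref{eq:dense}). Lemma~\ref{lem:large}(2) now shows that $B(u)<\infty$.

Conversely, let $z\in\RR^2\cup\{\infty\}$. The set $\cD_u(z)\cap\{\Im\lambda>B(u)\}$ is open and nonempty. If $\Lambda(z,k)=\lambda$, then $\Im\Lambda(\cdot,k)\ge\Im\lambda-B(u)$ everywhere. By Lemma~\ref{lem:cont}, the set is therefore also closed in $\{\Im\lambda>B(u)\}$, so it is the whole half-plane.

If $B(u)=0$, then $\phi$ is real and holomorphic in $k$, hence locally constant in $k$. By Lemma~\ref{lem:large} it vanishes for large $\Im k$, so $u\equiv0$. This proves (2).

\smallskip\noindent{\bf Normalization and uniqueness.} The case $z=\infty$ above shows that $\{\Im k>B(u)\}\subset\Omega_u$. In this half-plane $\Lambda\to k$ locally uniformly as $|z|\to\infty$, so $\Psi_1\to\lambda$ locally uniformly by Rouch\'e's theorem. Also $\Psi_2-(x-\lambda y)=-G(yu_x)\to0$.

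Let $\tilde\Psi_1,\tilde\Psi_2$ be normalized eigenfunctions in some half-plane, and let $\Im k$ be large. The functions $\tilde\Psi_1(z,\Lambda(z,k))-k$ and $\tilde\Psi_2(z,\Lambda(z,k))-W(z,k)$ are annihilated by $M$ and tend to zero at infinity. They vanish by (F1) and Liouville's theorem. This proves (3). \qed

\section{The natural boundary}

Fix $z_0\in\RR^2$ and $\lambda_1\in\HH$, and write $\Delta_r=\{|\lambda-\lambda_1|<r\}$. Put
$$
F(k,u)=\Lambda(z_0,k;u),\qquad \Psi(\lambda,u)=\Psi_1(z_0,\lambda;u)=\sum_{j\ge0}c_j(u)(\lambda-\lambda_1)^j .
$$
Here $\Psi(\cdot,u)$ is the inverse of $F(\cdot,u)$, so it is also defined for complex $u$. As $F_k=\Xi(z_0)\ne0$, it is holomorphic on the open set $\{\lambda\in\cD_u(z_0)\}\subset\CC\times H^2$. Let $d(u)$ be the distance from $\lambda_1$ to the complement of $\cD_u(z_0)$. For $r_1>0$ and $n\in\mathbb N$, let
$$
E=\{u\in\cE:\ \lambda_1\in\cD_u(z_0),\ \ |c_j(u)|\le n\,r_1^{-j}\mbox{ for all }j\}.
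$$

\begin{prop}\label{prop:key}
If $u$ is an interior point of $E$, then $d(u)\ge r_1$.
\end{prop}

\begin{proof}
Suppose that $d=d(u)<r_1$, and fix $r_2\in(d,r_1)$. The proof has four steps.

\smallskip\noindent{\bf 1. The second variation extends to $\Delta_{r_2}$.}
There are $r_0<r_1$ and a continuous norm $\|\cdot\|_*$ on $\cE$ with the following properties. If $\|v\|_*\le1$, then $u+v\in E$, and $\Psi(\lambda,u+tv)$ is holomorphic and bounded, uniformly in $v$, for $\lambda\in\Delta_{r_0}$ and complex $|t|<2$. Apply Lemma~\ref{lem:A} of the Appendix to the functions $c_j(u+tv)$, with a radius between $r_2$ and $r_1$, and polarize. We find that, for all $v,v'\in\cE+i\cE$, the function $D^2\Psi[v,v']$ extends holomorphically to $\Delta_{r_2}$, and
\beq\label{eq:D2}
|D^2\Psi[v,v']|\le C\|v\|_*\|v'\|_*\qquad\mbox{in }\Delta_{r_2}.
\eeq

\smallskip\noindent{\bf 2. The second variation on fast waves.}
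Fix $a\in\RR$ and $z_1\ne z_0$. In the compactly supported case, take $z_1$ in the interior of $K$. Choose a real $\chi\in C_c^\infty$ with $\iint\chi^2=1$, and for large $\tau$ put
$$
\chi_\tau(z)=\tau^{1/2}\chi\big(\tau^{1/2}(z-z_1)\big),\qquad
e^\pm=e^{\pm i\tau(x-ay)},\qquad v^\pm=\chi_\tau e^\pm .
$$
Let $k=\Psi(\lambda,u)$ for $\lambda\in\Delta_d$. We claim that, uniformly on compact subsets of $\Delta_d$,
\beq\label{eq:limit}
D^2\Psi[v^+,v^-]=H_a(\lambda)+O(\tau^{-1/2}),\qquad H_a=\frac{Q}{(\ell-a)^2},
\eeq
where
$$
\ell(\lambda)=\Lambda(z_1,k),\qquad
Q(\lambda)=-\frac1{2\pi i}\,\frac{\Xi(z_1,k)}{(w(z_1,k)-w(z_0,k))^2}.
$$
The functions $\ell$ and $Q$ are holomorphic in $\Delta_d$. Moreover $\ell$ is injective and $Q$ has no zeros.

To prove the claim, note that all derivatives of $\Lambda$ in $z$ are bounded and that $|\Lambda-a|\ge\Im\Lambda$. Define
$$
b_0^\pm=\frac{-\chi_\tau}{\pm i\tau(\Lambda-a)},\qquad
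b_{j+1}^\pm=\frac{-Mb_j^\pm}{\pm i\tau(\Lambda-a)},\qquad
\sigma^\pm=e^\pm\sum_{j=0}^{10}b_j^\pm .
$$
These functions are supported in the support of $\chi_\tau$, which has area $O(\tau^{-1})$. They satisfy
$$
|\partial^\alpha b_j^\pm|\le C\tau^{(|\alpha|-j-1)/2},\qquad M\sigma^\pm=-v^\pm+e^\pm Mb_{10}^\pm .
$$
Differentiating the last identity in $x$, we get $Rv^\pm=\sigma_x^\pm+R(e^\pm Mb_{10}^\pm)$. Here the last term is $O(\tau^{-3})$ in $H^2$, and $\sigma_x^\pm$ is $O(\tau^2)$ in $H^2$. Therefore
\beq\label{eq:wkb}
(Rv^\pm)(z_0)=O(\tau^{-3}),\qquad Rv^+\cdot Rv^-=\sigma_x^+\sigma_x^-+O(\tau^{-1})\ \mbox{ in }H^2 .
\eeq
By (\ref{eq:der}), the first estimate says that $DF[v^\pm]=O(\tau^{-3})$. Then $D\Psi[v^\pm]=-DF[v^\pm]/F_k$ is $O(\tau^{-3})$, and so is $DF_k[v^\pm]$ by Cauchy's inequality. Differentiating $F(\Psi(\lambda,u),u)=\lambda$ twice, and using (\ref{eq:der}) and (\ref{eq:wkb}), we obtain
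$$
D^2\Psi[v^+,v^-]=-\frac{R(\sigma_x^+\sigma_x^-)(z_0)}{\Xi(z_0)}+O(\tau^{-1}).
$$
Finally, $\sigma_x^\pm=e^\pm\big(-\chi_\tau/(\Lambda-a)+O(1)\big)$, so on the support of $\chi_\tau$
$$
\sigma_x^+\sigma_x^-=\frac{\chi_\tau^2}{(\Lambda-a)^2}+O(\tau^{1/2}).
$$
Substituting this in (\ref{eq:kernel}) gives (\ref{eq:limit}).

\smallskip\noindent{\bf 3. The function $\ell$ extends with positive imaginary part.}
On functions supported in a fixed disc, $\|\cdot\|_*$ is dominated by a $C^m$ norm, with $m$ independent of the disc. By (\ref{eq:D2}), the left-hand side of (\ref{eq:limit}) is therefore $O(\tau^{2m+1})$ in $\Delta_{r_2}$. By Lemma~\ref{lem:B}, $H_a$ extends holomorphically to $\Delta_{d^*}$, where $d^*>d$ {\bf does not depend on $a$ or $z_1$}. The identities
$$
\frac2Q=\frac1{H_1}+\frac1{H_{-1}}-\frac2{H_0},\qquad
\frac{4\ell}Q=\frac1{H_{-1}}-\frac1{H_1}
$$
show that $Q$ and $\ell$ extend meromorphically to $\Delta_{d^*}$.

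Suppose that $\ell$ takes a value in $\RR\cup\{\infty\}$ there. Since $\ell$ is an open map, it then takes real values on an uncountable set. At some point of this set $Q$ is finite and nonzero. If $a$ is the value of $\ell$ at this point, then $H_a$ has a pole there, which is impossible. Hence $\ell$ maps $\Delta_{d^*}$ into $\HH$.

\smallskip\noindent{\bf 4. Conclusion.}
By Harnack's inequality, for $\lambda\in\Delta_d$,
$$
\Im\Lambda(z_1,\Psi(\lambda,u))\ge\delta:=\frac{d^*-d}{d^*+d}\,\inf_z\Im\Lambda(z,\Psi(\lambda_1,u))>0 .
$$
By continuity this holds for all $z_1\in\RR^2$ in the Schwartz case, and for all $z_1\in K$ in the other case. In the latter case $M\Lambda=0$ outside $K$. There $\Lambda$ is a bounded holomorphic function of $w$, so it is regular at $w=\infty$, and the minimum principle extends the inequality to all $z_1$.

Lemma~\ref{lem:cont} now shows that the closed disc $\overline{\Delta_d}$ lies in the open set $\cD_u(z_0)$. This contradicts the definition of $d$.
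\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $u$ be typical, and suppose that a normalized $\Psi_1$ exists in $\Im\lambda>c$. By Theorem~\ref{th:1}(3), the radius of convergence at a point $\lambda_1$ with large imaginary part is at least $\Im\lambda_1-c$. For rational $z$, the discs with these centres and radii therefore lie in $\cD_u(z)$. They cover $\{\Im\lambda>c\}$, so $B(u)\le c$ by (\ref{eq:dense}). Thus $C_0(u)=B(u)$.

Each set $E$ is relatively closed in an open subset of $\cE$, so $E\setminus\operatorname{int}E$ is nowhere dense. Remove these sets for all rational $z_0,\lambda_1,r_1$ and all $n$. For the remaining $u$, Proposition~\ref{prop:key} shows that the radius of convergence equals the distance to the boundary at all rational centres. Both quantities are continuous in the centre, so $u$ is typical. It follows that, for a residual set of $u$, all $tu$ with $t\in\mathbb Q\setminus\{0\}$ are typical.

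Take such a $u$ and rational $z_0,\lambda_1$. On the open set of $t\in\CC$ with $\lambda_1\in\cD_{tu}(z_0)$, consider
$$
\omega(t)=\limsup_{j\to\infty}j^{-1}\log|c_j(tu)| .
$$
The radius of convergence is $e^{-\omega(t)}$. By (F3), $\omega$ equals its regularization $\omega^*$ outside a set of capacity zero.

Let $t$ be a real point of this open set, and let $t_n\to t$ be nonzero rationals. Suppose that $d(t_nu)\ge r$ for large $n$, and fix $\lambda\in\Delta_r$. Harnack's inequality bounds $\Im\Lambda(z,\Psi(\lambda,t_nu);t_nu)$ from below, uniformly in $z$ and large $n$. Hence $\lambda\in\cD_{tu}(z_0)$ by Lemma~\ref{lem:cont}. Thus $\liminf d(t_nu)\le d(tu)$, and
$$
\omega^*(t)\ge\limsup\omega(t_n)=-\log\liminf d(t_nu)\ge-\log d(tu).
$$
So the radius of convergence equals $d(tu)$ outside a set of capacity zero. The union of these countably many sets still has capacity zero.
\end{proof}

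\section{Estimates on the width of the strip}

In this section we prove Theorem~\ref{th:3}.

\subsection{The bound $B\le N$}
Assume that $N=N(u)<\infty$. For $k\in\Omega_u$, put $\kappa=\Im k$ and
$$
\mu_\pm(y)=\int_{\pm p>0}|\hat\phi(p,y)|\,dp,\qquad
\nu_\pm(y)=\int_{\pm p>0}|p|\,|\hat\phi(p,y)|\,dp .
$$
Since $\phi\in H^2$, the functions $\mu_\pm$ are continuous and vanish at infinity, and $\nu_\pm\in L^2(\RR)$. The number $\mu(k)=\sup_y(\mu_++\mu_-)$ is continuous in $k$, and
$$
\sup|\phi|\le\mu(k)\le C\|\phi\|_{H^2}.
$$
We claim that
\beq\label{eq:apriori}
\mu(k)\le\Im k\quad\Longrightarrow\quad\mu(k)\le N/2 .
\eeq
The Fourier transform of (\ref{eq:hopf}) in $x$ is $\hat\phi_y+ikp\hat\phi=-ip(\hat u+\frac12\hat\phi*\hat\phi)$. Hence, almost everywhere in $\pm p>0$,
$$
\mp\partial_y|\hat\phi|+\kappa|p|\,|\hat\phi|\le|p|\,|\hat u|+\tfrac12|p|\,(|\hat\phi|*|\hat\phi|).
$$
Integrate over $\pm p>0$. Since $u$ is real, the first term on the right gives $\frac12n(y)$, where $n(y)=\int|p||\hat u|\,dp$. The positive part of a sum of two frequencies is at most the sum of their positive parts, and likewise for negative parts. So the second term gives at most $(\mu_++\mu_-)\nu_\pm$. Thus, in the sense of distributions,
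$$
\mp\mu_\pm'+(\kappa-\mu_+-\mu_-)\,\nu_\pm\le\tfrac12n .
$$
If $\mu(k)\le\kappa$, it follows that $\mu_+(y)\le\frac12\int_y^\infty n$ and $\mu_-(y)\le\frac12\int_{-\infty}^yn$. Their sum gives (\ref{eq:apriori}).

Consider the set of $k\in\Omega_u$ with $\Im k>N/2$ and $\mu(k)\le N/2$. It is nonempty by Lemma~\ref{lem:large} and (\ref{eq:apriori}), and open by (\ref{eq:apriori}). It is closed in $\{\Im k>N/2\}$ by Lemma~\ref{lem:cont}. Therefore
\beq\label{eq:half}
k\in\Omega_u\quad\mbox{and}\quad|\Lambda-k|\le N/2\qquad\mbox{whenever }\Im k>N/2 .
\eeq
If $\Im\lambda>N$, apply Rouch\'e's theorem on a circle centred at $\lambda$, of radius slightly larger than $N/2$. It gives $\lambda\in\cD_u(z)$ for all $z$, so $B(u)\le N$.

\subsection{Small amplitude}
Fix $\delta\in(0,1)$. We solve (\ref{eq:hopf}) for the potential $tu$ and
\beq\label{eq:range}
k=a+its,\qquad a\in\RR,\qquad \delta-\inf\gamma_a\le s\le N+1,
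\eeq
where $N=N(u)$. Note that $-N/2\le\inf\gamma_a\le0\le\sup\gamma_a\le N/2$. Unless stated otherwise, the constants below depend only on $u$ and $\delta$. With $X=x-ay$, $Y=ty$ and $\Lambda=a+t\ell$, the equation becomes
\beq\label{eq:kick}
\ell_Y+\ell\ell_X=-f_X,\qquad f(X,Y)=t^{-1}u(X+aY/t,\,Y/t),
\eeq
and $\int f\,dY=V_a$.

We first solve the limiting problem, in which $f$ is concentrated on $Y=0$. Put
$$
g(\xi)=\pm\int_{\pm p>0}ip\,\hat V_a(p)e^{ip\xi}dp\qquad\mbox{for }\pm\Im\xi>0 .
$$
The functions $g,g',g''$ are bounded uniformly in $a$, and are $O(|\xi|^{-2})$ for each $a$. On the real line
$$
g(X+i0)-g(X-i0)=V_a'(X),\qquad \Im g(X\pm i0)=\gamma_a(X).
$$
By the maximum principle, $\inf\gamma_a\le\Im g\le\sup\gamma_a$, so $s+\Im g\ge\delta$. For $Y\ne0$, define $\xi$ and $\ell_0$ by
$$
\ell_0=is+g(\xi),\qquad \xi=X-\ell_0Y .
$$
(This is the subordination form of the free complex Hopf equation; compare \cite{Biane}.) The map $\xi\mapsto X-Y(is+g(\xi))$ sends the half-plane $Y\Im\xi<0$ into a compact subset of itself, so it has a unique fixed point. At this point $|\Im\xi|=|Y|\Im\ell_0$, and the Schwarz--Pick lemma gives $|g'(\xi)|\le(\Im\ell_0-\delta)/|\Im\xi|$. Hence $|Yg'(\xi)|\le1-\delta/\Im\ell_0$, and the derivatives
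$$
\partial_X\ell_0=\frac{g'}{1+Yg'},\qquad \partial_X^2\ell_0=\frac{g''}{(1+Yg')^3}
$$
are uniformly bounded. Since $|\xi|\ge c(|X|+|Y|)$, we also have $\ell_0-is\in\cX$. The function $\ell_0$ solves $\ell_Y+\ell\ell_X=0$ for $Y\ne0$, and jumps by $-V_a'$ across $Y=0$.

Next we remove the jump with the real function
$$
\theta=\int_Y^{\infty}f_X\,dY'\quad(Y>0),\qquad \theta=-\int_{-\infty}^Yf_X\,dY'\quad(Y<0).
$$
It satisfies $\|\theta(\cdot,Y)\|_{H^3(\RR)}\le C(1+|Y|/t)^{-1}$. The sum $\ell_1=\ell_0+\theta$ is continuous, and
$$
\partial_Y\ell_1+\ell_1\partial_X\ell_1=-f_X+e_X,\qquad e=\ell_0\theta+\theta^2/2,\qquad\|e\|_{\cX}\le C\sqrt t .
$$
So $\ell=\ell_1+\eta$ solves (\ref{eq:kick}) if
\beq\label{eq:eta}
\eta=R_{\ell_1}(e+\eta^2/2).
\eeq
By Lemma~\ref{lem:R}(3), $R_{\ell_1}$ is uniformly bounded in $\cX$. Equation (\ref{eq:lin}) then bounds $\partial_YR_{\ell_1}v$ in $L^2_YH^1_X$. Hence $R_{\ell_1}$ maps $\cX$ into $L^\infty_YH^1_X\subset L^\infty$, again with a uniform bound. Since $\cX\cap L^\infty$ is an algebra, for small $t$ equation (\ref{eq:eta}) has a solution of norm $O(\sqrt t)$ in this space. Now $\ell-is\in\cX\cap L^\infty$, so $\ell_X\in L^4$, and (\ref{eq:kick}) shows that $\ell-is\in H^2$.

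We have proved that, for small $t$, every $k$ in (\ref{eq:range}) lies in $\Omega_{tu}$, and that
\beq\label{eq:infsup}
\begin{aligned}
\inf\Im\Lambda&=t\big(s+\inf\gamma_a+O(\sqrt t)\big),\\
\sup\Im\Lambda&=t\big(s+\sup\gamma_a+O(\sqrt t)\big).
\end{aligned}
\eeq
By (\ref{eq:B}), this gives $\liminf B(tu)/t\ge\Gamma(u)$.

For the upper bound, consider the closed region $P=\{a+its:s\ge\delta-\inf\gamma_a\}$. It lies in $\Omega_{tu}$, by the above and (\ref{eq:half}). For each $z$ the map $\Lambda(z,\cdot)$ is proper on $P$, by Lemma~\ref{lem:large}, and open on the interior of $P$. By (\ref{eq:infsup}), for small $t$ it maps $\partial P$ into $\Im\lambda\le t(\Gamma(u)+2\delta)$. The image of $P$ therefore meets the half-plane above this level in a nonempty, open and relatively closed set, that is, in the whole half-plane. So $B(tu)\le t(\Gamma(u)+2\delta)$ for small $t$. As $\delta$ is arbitrary, the first limit in (2) follows.

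\subsection{Large amplitude}
Put $h=t^{-1/2}$ and $\Lambda=\ell/h$, and rescale $k$ and $\lambda$ in the same way. The equation becomes $h\ell_y+\ell\ell_x=-u_x$. Let
$$
\Omega^0=\{k\in\HH:k^2\notin[2\inf u,\infty)\},\qquad \ell_0(z,k)=\sqrt{k^2-2u(z)}\in\HH .
$$
For $k\in\Omega^0$, put $e=h\partial_y(h\partial_y+i\partial_x)^{-1}(\ell_0-k)$. The symbol $hq/(hq+ip)$ is bounded by $1$ and tends to zero almost everywhere as $h\to0$. So $\|e\|_{H^2}\to0$, locally uniformly in $k$. The function $\ell=\ell_0+\eta$ is a solution if
$$
\eta=-e+R^h_{\ell_0}\big(\eta^2/2-(\ell_0-i)e\big),
$$
where $R^h$ is the operator of Lemma~\ref{lem:R} for $h\partial_y$. By Lemma~\ref{lem:R}(2) and the contraction principle, for $k$ in any compact subset of $\Omega^0$ and small $h$ there is an admissible solution, and $\ell-\ell_0\to0$ uniformly.

Take $k=is$ with $s^2>-2\inf u$. Then (\ref{eq:B}) gives
$$
\liminf hB(tu)\ge\sqrt{s^2+2\sup u}-\sqrt{s^2+2\inf u}.
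$$
The right-hand side tends to $\sqrt{2\osc u}$ as $s^2\to-2\inf u$.

Conversely, let $c>\sqrt{2\osc u}$, and suppose that $h_nB(h_n^{-2}u)>c$ along a sequence $h_n\to0$. By Theorem~\ref{th:1}(2), there are $z_n$ and $\lambda_n$ with $\Im\lambda_n>c$ such that $\lambda_n$ is not a value of $\ell(z_n,\cdot)$. The $\lambda_n$ are bounded, by Lemma~\ref{lem:large}. So we may assume that $\lambda_n\to\lambda$ and $u(z_n)\to\sigma$. As $\lambda^2\notin[-2\osc u,\infty)$, the point $k_*=\sqrt{\lambda^2+2\sigma}$ lies in $\Omega^0$. Near $k_*$, the zero-free functions $\ell(z_n,k)-\lambda_n$ converge uniformly to $\sqrt{k^2-2\sigma}-\lambda$, which has an isolated zero at $k_*$. This contradicts Hurwitz's theorem, and proves the second limit in (2).

\subsection{Optimality of the constant}
Take real $\beta,b\in C_c^\infty(\RR)$ with $\beta\ge0$, $\int\beta=1$, $\hat b\ge0$ and $b(0)=1$. Put
$$
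u_L=\beta(y)\,b(x/L)\cos x .
$$
As $L\to\infty$, the Fourier transform of $b(x/L)\cos x$ concentrates at $p=\pm1$, with mass $1/2$ at each point. Hence $N(u_L)\to1$, $\gamma_0(0)\to\frac12$ and $\gamma_0(\pi)\to-\frac12$. By (2), the ratio $B(tu_L)/N(tu_L)$ is as close to $1$ as we wish, if $L$ is large and then $t$ is small.

Let $K$ be a disc containing the support of $u_L$, and let $\cE$ be the corresponding space. On $\cE$, the functional $N$ is continuous, and $B$ is lower semicontinuous by (\ref{eq:B}) and Lemma~\ref{lem:graphs}. By Theorem~\ref{th:2}, the potentials with $C_0=B$ are dense in $\cE$. This proves (3). \qed

\section{Appendix. Two facts on analytic continuation}

The first lemma is the estimate behind the Bernstein--Siciak theorem on separately analytic functions \cite{Siciak}.

\begin{lemma}\label{lem:A}
Let $0<r_0<r_1$, and let $c_j(t)$, $j\ge0$, be holomorphic in $|t|<2$. Suppose that $|c_j|\le Cr_0^{-j}$ in this disc, and $|c_j|\le Cr_1^{-j}$ on $[-1,1]$. Then for every $r\in(0,r_1)$ we have $|c_j''(0)|\le C'r^{-j}$, where $C'$ depends only on $C,r_0,r_1,r$.
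\end{lemma}

\begin{proof}
Let $\vartheta(t)$ be the harmonic measure of the circle $|t|=2$ in the disc slit along $[-1,1]$, with $\vartheta=0$ on the slit. By the two-constants theorem,
$$
|c_j(t)|\le C\big(r_0^{\vartheta(t)}r_1^{1-\vartheta(t)}\big)^{-j}.
$$
Since $\vartheta(t)\to0$ as $t\to0$, we get $|c_j|\le Cr^{-j}$ in a fixed small disc around $0$. Now apply Cauchy's inequality.
\end{proof}

\begin{lemma}\label{lem:B}
Let $0<d<r_2$ and $n\ge1$. Let $J_\tau$, $\tau\ge\tau_0$, be holomorphic in $\Delta_{r_2}$, with $|J_\tau|\le C\tau^n$. Let $H$ be holomorphic in $\Delta_d$, with $J_\tau-H=O(\tau^{-1/2})$ on each compact subset. Then $H$ extends holomorphically to $\Delta_{d^*}$, where $d^*=d\,(r_2/d)^{1/(2n+1)}$.
\end{lemma}

\begin{proof}
For $r<d$ and all $\tau\ge\tau_0$, the Taylor coefficients $h_j$ of $H$ satisfy
$$
|h_j|\le C\tau^nr_2^{-j}+C_r\tau^{-1/2}r^{-j}.
$$
Taking $\tau=\tau_0(r_2/r)^{2j/(2n+1)}$ gives $|h_j|\le C_r'\big(r(r_2/r)^{1/(2n+1)}\big)^{-j}$. Now let $r\to d$.
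\end{proof}

\end{document}
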